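\documentclass[leqno,11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathscr L}
\newcommand{\Prob}{\mathrm P}
\newcommand{\spr}{\mathrm r}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ress}{\mathrm r_{\mathrm{ess}}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\sleft}{\sigma_{\mathrm{le}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\one}{\mathbf 1}
\newcommand{\imp}[2]{\smallskip\noindent(#1)$\Rightarrow$(#2):}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
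\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{standingassumption}[theorem]{Standing Assumption}
\numberwithin{equation}{section}

\subjclass[2020]{47B65, 47D03, 47A53, 46B42, 43A07}
\keywords{positive operator; semigroup representation; essential spectrum; quasi-compactness; amenability}

\begin{document}

\title[Sharp Niiro--Sawashima theorems]{Sharp Niiro--Sawashima theorems\\ for semigroup representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck, Hermle and Kreidler showed that uniform mean ergodicity with finite-dimensional fixed space forces a bounded positive representation of a commutative monoid to be quasi-compact. We determine all monoids for which this is true. They are characterized by a Kesten-type condition on random products. A group satisfies it precisely if it is amenable, but some amenable cancellative monoids do not. For commutative monoids and amenable groups we also remove the boundedness assumption.

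The proofs rest on an optimal quantitative form of the Niiro--Sawashima theorem: if $|Rx|\le T|x|$ on a Banach lattice and $\ress(R)>0$, then the essential spectrum of $T$ contains a real number which is at least $\ress(R)^2/\spr(T)$. In particular, every operator dominated by a Riesz operator is a Riesz operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Positivity and quasi-compactness}

Let $T$ be a positive operator of spectral radius $1$ on a Banach lattice. The theorem of Niiro and Sawashima \cite{NS66}, in the form due to Lotz and Schaefer \cite[Theorem~2]{LS68}, says that the point $1$ controls the essential spectrum on the whole unit circle:
\[
 1\notin\sess(T)\quad\Longrightarrow\quad \ress(T)<1 .
\]
Lin \cite{Lin78} deduced that $T$ is quasi-compact if its Ces\`aro means converge in norm to a projection of finite rank. Gl\"uck, Hermle and Kreidler \cite[Theorem~3.19]{GHK24} extended this from the powers of one operator to representations. For a bounded positive representation of a commutative monoid they proved the equivalence of quasi-compactness, uniform mean ergodicity with finite-dimensional fixed space, and the property that the trivial character is a Riesz point.

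Their theorem suggests three questions. How large is the spectral gap that it provides? For which non-commutative monoids does it hold? And is boundedness needed, given that the classical theorem does without it?

\subsection*{Contributions: The optimal gap and the admissible semigroups}

We answer these questions as follows.
\begin{enumerate}[(i)]
\item \emph{The gap.} If $|Rx|\le T|x|$ for all $x$ and $\ress(R)>0$, then
\[
 \sess(T)\cap\Big[\frac{\ress(R)^2}{\spr(T)},\ \spr(T)\Big]\neq\emptyset
\]
(Corollary~\ref{cor:single}). For $R=T$ and $\ress(T)=\spr(T)$ this is the Niiro--Sawashima theorem. The left endpoint is optimal for every value of $\ress(R)/\spr(T)$ in $(0,1]$. The estimate answers a question on Riesz operators recorded by Troitsky \cite{Tro04}, and it has a version for arbitrary positive representations of commutative monoids (Corollary~\ref{cor:joint}).

\item \emph{The semigroups.} The implication from uniform mean ergodicity with finite-dimensional fixed space to quasi-compactness holds for all bounded positive representations of a monoid $S$ \emph{if and only if} $S$ has the following property (Theorem~\ref{thm:bounded}). For independent random elements $X_1,X_2,\dots$ of $S$ with a common finitely supported law, and for $\varepsilon>0$, there are $n\ge1$ and $s,t_0,\dots,t_n\in S$ with
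\[
 \mathbb P\big(t_0X_1t_1\cdots X_nt_n=s\big)\ge(1-\varepsilon)^n .
\]
All monoids of locally subexponential growth have this property, and a group has it exactly if it is amenable. For general monoids, amenability is neither necessary nor sufficient.

\item \emph{Boundedness.} For monoids of locally subexponential growth, in particular for commutative ones, and for amenable groups, it suffices that all convex combinations of the operators have spectral radius at most $1$. For some of the monoids in (ii) this does not suffice. Theorem~\ref{thm:unbounded} gives an exact criterion here too, although a less explicit one.
\end{enumerate}
Section~\ref{sec:dom} contains the spectral estimate, which we compare with earlier work in Remark~\ref{rem:lit}. Its proof does not use the classical theorem. Section~\ref{sec:rep} applies the estimate to representations.

\begin{standingassumption}
The letter $S$ denotes a monoid, not necessarily commutative, written multiplicatively and with neutral element $e$. It carries no topology. We write $\Prob(S)$ for the finitely supported probability measures on $S$. They form a monoid under convolution $(\mu,\nu)\mapsto\mu\nu$, and we identify $s\in S$ with the point mass $\delta_s$.
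\end{standingassumption}

\subsection*{Convention regarding the scalar field}
Banach spaces and Banach lattices are taken over $\C$.

\subsection*{Notation}
We let $\N=\{0,1,2,\dots\}$. For a bounded operator $B\in\LL(E)$, the norm, spectrum and spectral radius of its class in the Calkin algebra are $\|B\|_\ess$, $\sess(B)$ and $\ress(B)$, with $\ress(B)=0$ if $\dim E<\infty$. On a Banach lattice, $T$ \emph{dominates} $R$ if $|Rx|\le T|x|$ for all $x$.

A \emph{representation} is a monoid homomorphism $T\colon S\to\LL(E)$. It is \emph{positive} if every $T_s$ is positive, and $\fix(T)$ is the space of common fixed vectors. For $\mu\in\Prob(S)$ we put $T_\mu=\sum_s\mu(s)T_s$ and $\|\mu\|_\infty=\max_s\mu(s)$. Then $T_{\mu\nu}=T_\mu T_\nu$.

\section{Essential spectra of dominated operators}\label{sec:dom}

\subsection{The domination theorem}

An operator is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. We need two joint versions of the essential spectrum.

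\begin{definition}
Let $B=(B_1,\dots,B_k)$ be a tuple in $\LL(E)$ and let $\lambda\in\C^k$.
\begin{enumerate}[(i)]
\item We call $\lambda$ an \emph{essential approximate eigenvalue} of $B$ if the operator $E\to E^k$, $x\mapsto((\lambda_j-B_j)x)_j$, is not upper semi-Fredholm.
\item We write $\lambda\in\sleft(B)$, and say that $\lambda$ is in the \emph{left essential spectrum}, if there are no $C_1,\dots,C_k\in\LL(E)$ for which $I-\sum_jC_j(\lambda_j-B_j)$ is compact.
\end{enumerate}
\end{definition}

The set $\sleft(B)$ is a compact subset of $\prod_j\sess(B_j)$. We use the following standard facts; see \cite{Mul07}, and \cite{SZ74} for the last one.
\begin{enumerate}[label=(F\arabic*)]
\item An operator fails to be upper semi-Fredholm if and only if, for every $\varepsilon>0$, it has norm at most $\varepsilon$ on some infinite-dimensional subspace.
\item For a single operator, every boundary point of the essential spectrum is an essential approximate eigenvalue.
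\item Finitely many commuting operators $B_j$ on a non-zero Banach space have a joint approximate eigenvalue: there are $\zeta_j\in\C$ and unit vectors $x_n$ with $(\zeta_j-B_j)x_n\to0$ for all $j$.
\end{enumerate}

\begin{theorem}\label{thm:dom}
Let $T_1,\dots,T_k$ be commuting positive operators on a Banach lattice $E$, and let $T_j$ dominate $R_j\in\LL(E)$ for each $j$. For every essential approximate eigenvalue $\lambda$ of $(R_1,\dots,R_k)$ there is a point $\psi\in\sleft(T_1,\dots,T_k)\cap[0,\infty)^k$ such that
\[
 |\lambda_j|^2\le\psi_j\,\spr(T_j)\qquad(j=1,\dots,k).
\]
\end{theorem}

The proof is given in Subsection~\ref{subsec:proof}. We first discuss the case of one operator.

\begin{corollary}\label{cor:single}
Let $T$ dominate $R$ on a Banach lattice. If $\ress(R)>0$, then $\sess(T)$ contains a real number $\psi\ge\ress(R)^2/\spr(T)$. In all cases,
\begin{equation}\label{eq:main}
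 \ress(R)^2\le\ress(T)\,\spr(T).
\end{equation}
In particular, if $T$ is a Riesz operator, i.e.\ $\ress(T)=0$, then so is $R$.
\end{corollary}

\begin{proof}
If $\ress(R)>0$, pick $\lambda\in\sess(R)$ of maximal modulus. By (F2), Theorem~\ref{thm:dom} applies to $\lambda$.
\end{proof}

\begin{example}\label{exa:sharp}
Let $E=L^2(\{-1,1\}^{\N})$ with the uniform product measure. The functions $w_A(x)=\prod_{i\in A}x_i$, for finite $A\subseteq\N$, form an orthonormal basis. For $|t|<1$ let $U_t$ be the Markov operator that flips each coordinate independently with probability $(1-t)/2$. Then $U_tw_A=t^{|A|}w_A$. Fix $0<\rho<1$.
\begin{enumerate}[(i)]
\item For $R=T=U_{-\rho}$ we have $\spr(T)=1$ and $\sess(T)=\{0\}\cup\{(-\rho)^n: n\ge1\}$. Thus $\ress(T)=\rho$, and the largest positive point of $\sess(T)$ is $\rho^2$. So the bound for $\psi$ is attained. The identity covers the case $\rho=1$.
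\item The operator $T=(U_\rho+U_{-\rho})/2$ dominates $R=(U_\rho-U_{-\rho})/2$. Here $\spr(T)=1$, $\ress(T)=\rho^2$ and $\ress(R)=\rho$, so equality holds in \eqref{eq:main}. Moreover $0\le U_\rho/2\le T$ and $\ress(U_\rho/2)=\rho/2$. Letting $\rho\to0$, we see that the exponent $2$ cannot be lowered for positive $R$ either, even at the cost of a constant.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:lit}
The closest earlier results are the following.
\begin{enumerate}[(i)]
\item De Pagter and Schep \cite{dPS88} proved that $\ress(R)\in\sess(R)$ and $\ress(R)\le\ress(T)$ if $0\le R\le T$ and $R$ is AM-compact. They also showed that both statements fail in general. Villemonais \cite{Vil25} obtained the second one for kernels on weighted supremum spaces. Under such extra hypotheses one thus gets more than \eqref{eq:main}. Whether domination preserves Riesz operators on every Banach lattice is stated as an open question in the introduction of \cite{Tro04}, and we know of no earlier general answer.

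\item Qualitative results on the inheritance of quasi-compactness under domination are due to Caselles \cite{Cas87} and Mart\'{\i}nez \cite{Mar93}, among others. Dobrick \cite{Dob26} recently proved a domination theorem for the peripheral spectrum, together with the cyclicity of that spectrum for all positive operators. These statements concern the circle of radius $\spr(T)$. Section~\ref{sec:rep} needs an estimate inside this circle, because there $R$ is an operator with an exponentially small coefficient.

\item Buhai, Hua, Steurer and V\'ari-Kakas \cite[Section~4]{BHSV25} showed that a symmetric non-negative matrix of norm at most $1$ with many eigenvalues below $-\rho$ has many eigenvalues above roughly $\rho^2$. This is a finite-dimensional relative of Corollary~\ref{cor:single}, and the idea of taking the normalized tensor square of a family of eigenvectors comes from that line of work in spectral graph theory. To use it without an inner product or self-adjointness, we combine it with Lewis' choice of basis \cite{Lew78} and with Krivine's inequality.
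\end{enumerate}
\end{remark}

\subsection{Matrices over a Banach lattice}\label{subsec:proof}

Let $E$ be a Banach lattice. For $0<u\in E$, Kakutani's theorem identifies the principal ideal $E_u$ with a space $\mathrm C(K)$ in such a way that $u$ becomes the constant function $1$. For a finite family $Y=(y_i)$ in $E$ we put
\[
 |Y|_2=\Big(\sum_i|y_i|^2\Big)^{1/2}\in E_+,\qquad \|Y\|_2=\big\|\,|Y|_2\big\| .
\]
The first expression can be computed pointwise in any principal ideal that contains the $y_i$, and the second is a norm. Operators and functionals act on families entrywise. Krivine's inequality \cite[Theorem~1.f.14]{LT79}, applied to real and imaginary parts, states that
\begin{equation}\label{eq:krivine}
 \|BY\|_2\le 2K_G\|B\|\,\|Y\|_2\qquad(B\in\LL(E)),
\end{equation}
where $K_G$ is Grothendieck's constant. The size of the family plays no role here.

For a matrix $Y\in E^{m\times m}$ we write $Y\succeq0$ if $\xi^*Y\xi=\sum_{i,l}\overline{\xi_i}\,Y_{il}\,\xi_l\in E_+$ for all $\xi\in\C^m$. In $\mathrm C(K)$ this means that $Y$ is pointwise positive semidefinite. Positive operators and positive functionals preserve this property. Moreover,
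\begin{equation}\label{eq:normal}
 Y+Z\succeq0\ \text{ and }\ Y-Z\succeq0\quad\Longrightarrow\quad |Z|_2\le|Y|_2 ,
\end{equation}
because pointwise $|Y|_2^2-|Z|_2^2=\operatorname{tr}((Y+Z)(Y-Z))\ge0$. In particular, $0\preceq Z\preceq Y$ implies $\|Z\|_2\le\|Y\|_2$. For scalar matrices we write $\|\cdot\|_\HS$ instead of $|\cdot|_2$.

Given $f=(f_1,\dots,f_m)\in E^m$ and a non-zero $u\ge|f|_2$, let $W(f,u)$ be the matrix with entries $f_i\overline{f_l}$, the products being taken in $E_u=\mathrm C(K)$. With $\xi^*f=\sum_i\overline{\xi_i}f_i$, we have in $\mathrm C(K)$
\[
 \xi^*W(f,u)\xi=|\xi^*f|^2,\qquad |W(f,u)|_2=|f|_2^2\le|f|_2 .
\]
In particular $W(f,u)\succeq0$. The first lemma is a version of Lewis' extremal argument \cite{Lew78}.

\begin{lemma}\label{lem:lewis}
Let $V\subseteq E$ be an infinite-dimensional subspace, let $\varphi\in E'_+$ and let $\varepsilon>0$. There is a finite family $f$ in $V$ with $\|f\|_2=1$ such that $\|\varphi(W(f,u))\|_\HS\le\varepsilon$ for every $u\ge|f|_2$.
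\end{lemma}

\begin{proof}
If $\varphi(|g|)=0$ for a unit vector $g\in V$, take $f=(g)$. Otherwise choose $m\ge1$ with $\|\varphi\|/\sqrt m\le\varepsilon$ and a linearly independent family $g=(g_1,\dots,g_m)$ in $V$. Then $M\mapsto\varphi(|Mg|_2)$ is a norm on $\C^{m\times m}$. Let $M$ maximize $|\det M|$ on the unit ball of this norm, and put $f=Mg$ and $h=|f|_2$. Then $\varphi(h)=1$, and homogeneity gives
\[
 |\det D|\le\varphi(|Df|_2)^m\qquad(D\in\C^{m\times m}).
\]
Let $u\ge h$ and $W=W(f,u)$. Take a unit vector $\xi\in\C^m$, a number $0<t<1$, and $D=I-t\xi\xi^*$. In $E_u=\mathrm C(K)$ we have $h\le1$, and therefore
\[
 |Df|_2=\big(h^2-(2t-t^2)|\xi^*f|^2\big)^{1/2}\le h-(t-t^2/2)\,\xi^*W\xi .
\]
It follows that $1-t\le\big(1-(t-t^2/2)\,\xi^*\varphi(W)\xi\big)^m$. As $t\downarrow0$ we obtain $\xi^*\varphi(W)\xi\le1/m$. Hence
\[
 0\preceq\varphi(W(f,u))\preceq\frac{\varphi(|f|_2)}{m}\,I\qquad\text{for all }u\ge|f|_2 .
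\]
This statement is unaffected if $f$ is multiplied by a positive number, so we may rescale to $\|f\|_2=1$. Then $\|\varphi(W(f,u))\|_\HS\le\|\varphi\|/\sqrt m\le\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $T_1,\dots,T_k$ be commuting positive operators on $E$ and let $\lambda\in\C^k$. Suppose that $V\subseteq E$ is an infinite-dimensional subspace with $|\lambda_j|\,|g|\le T_j|g|$ for all $g\in V$ and all $j$. Let $r_j>\spr(T_j)$ and put $\gamma_j=|\lambda_j|^2/r_j$. Then there are $c>0$ and a net of square matrices $W_\alpha\succeq0$ over $E$, of varying sizes, such that
\begin{enumerate}[\upshape(i)]
\item $c\le\|W_\alpha\|_2\le1$ for all $\alpha$;
\item $T_jW_\alpha\succeq\gamma_jW_\alpha$ for all $\alpha$ and $j$;
\item $\|FW_\alpha\|_2\to0$ for every $F\in\LL(E)$ of finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices are the pairs $\alpha=(\varphi,\varepsilon)\in E'_+\times(0,\infty)$, directed by increasing $\varphi$ and decreasing $\varepsilon$. Given $\alpha$, choose $f$ by Lemma~\ref{lem:lewis} and let $h=|f|_2$. In multi-index notation, put
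\[
 u=\sum_{n\in\N^k}r^{-n}T^nh,\qquad C=\sum_{n\in\N^k}r^{-n}\|T^n\|<\infty,\qquad W_\alpha=W(f,u).
\]
Then $h\le u$, $\|u\|\le C$ and $T_ju\le r_ju$. The constant $C$ does not depend on $\alpha$.

(i): The upper bound follows from $|W_\alpha|_2\le h$. In $\mathrm C(K)$ we have $2h/C\le h^2+C^{-2}$, which in $E$ reads $2h/C\le|W_\alpha|_2+C^{-2}u$. Taking norms gives $\|W_\alpha\|_2\ge1/C$.

(ii): The operator $T_j$ restricts to a positive operator on $E_u=\mathrm C(K)$ with $T_j1\le r_j$. Let $g=\xi^*f\in V$. The Cauchy--Schwarz inequality, applied at each point of $K$, yields
\[
 |\lambda_j|^2|g|^2\le(T_j|g|)^2\le r_j\,T_j(|g|^2).
\]
Since $|g|^2=\xi^*W_\alpha\xi$, this is the claim.

(iii): The dual $E'$ is spanned by its positive cone, so we may assume that $Fx=\varphi_0(x)y$ with $\varphi_0\ge0$ and $y\in E$. If $\alpha=(\varphi,\varepsilon)$ and $\varphi\ge\varphi_0$, then $0\preceq\varphi_0(W_\alpha)\preceq\varphi(W_\alpha)$. Hence $\|FW_\alpha\|_2=\|\varphi_0(W_\alpha)\|_\HS\|y\|\le\varepsilon\|y\|$.
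\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
\emph{Step 1: Exact eigenvectors.}
Let $\widehat E$ be the ultrapower of $E$ along a free ultrafilter on $\N$. It is a Banach lattice, and $B\mapsto\widehat B$ is an isometric unital algebra homomorphism that preserves domination and finite rank. By (F1) and Riesz' lemma there are unit vectors $x_{n,i}\in E$, for $n,i\in\N$, with
\[
 \|(\lambda_j-R_j)x_{n,i}\|\le2^{-n}\quad\text{for all }j,\qquad \|x_{n,i}-x_{n,l}\|\ge\tfrac12\quad\text{for }i\ne l .
\]
The classes of the sequences $(x_{n,i})_n$ show that $V=\bigcap_j\ker(\lambda_j-\widehat R_j)$ has infinite dimension. For $g\in V$ we have $|\lambda_j|\,|g|=|\widehat R_jg|\le\widehat T_j|g|$. Fix numbers $r_j>\spr(T_j)=\spr(\widehat T_j)$, and let $\gamma_j$ and $(W_\alpha)$ be given by Lemma~\ref{lem:net} on $\widehat E$.

\smallskip
\emph{Step 2: A seminorm on polynomials.}
For $p\in\C[z_1,\dots,z_k]$ let $|p|$ be the polynomial obtained by replacing each coefficient by its modulus. Define
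\[
 N(p)=\limsup_\alpha\big\|\,|p|(\widehat T)\,W_\alpha\big\|_2 .
\]
This is finite by \eqref{eq:krivine}. A polynomial with non-negative coefficients gives a positive operator. So \eqref{eq:normal} shows that $N(p)\le N(q)$ whenever $|p|\le|q|$ coefficientwise, and hence that $N$ is a seminorm. It also shows that
\begin{equation}\label{eq:real}
 \limsup_\alpha\|q(\widehat T)W_\alpha\|_2\le N(q)\qquad\text{if $q$ has real coefficients.}
\end{equation}
By Lemma~\ref{lem:net}(i) we have $N(1)>0$. Applying $|p|(\widehat T)$ to Lemma~\ref{lem:net}(ii), and using \eqref{eq:normal} and \eqref{eq:krivine}, we get
\[
 \gamma_jN(p)\le N(z_jp)\le2K_G\|T_j\|\,N(p).
\]

Thus the multiplications by $z_1,\dots,z_k$ induce commuting bounded operators on the Hausdorff completion of the polynomials under $N$, and this space is non-zero. By (F3) there are $\zeta\in\C^k$ and polynomials $p_n$ with $N(p_n)=1$ and $N((\zeta_j-z_j)p_n)\to0$. Put $\psi_j=|\zeta_j|$ and $q_n=|p_n|$. Then
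\[
 \psi_j=\lim_nN(z_jp_n)\ge\gamma_j .
\]
The reverse triangle inequality gives $|(\psi_j-z_j)q_n|\le|(\zeta_j-z_j)p_n|$ coefficientwise. Consequently,
\begin{equation}\label{eq:approx}
 N(q_n)=1,\qquad N((\psi_j-z_j)q_n)\to0\quad\text{for all }j .
\end{equation}

\smallskip
\emph{Step 3: The point $\psi$ lies in $\sleft(T_1,\dots,T_k)$.}
Suppose not. A compact perturbation of the identity is invertible modulo operators of finite rank, so we can write
\[
 I=F+\sum_jC_j(\psi_j-T_j)
\]
with $C_j\in\LL(E)$ and $F$ of finite rank. Lift this identity to $\widehat E$ and apply it to $q_n(\widehat T)W_\alpha$, with $n$ fixed. The operator $\widehat Fq_n(\widehat T)$ has finite rank, so its contribution tends to $0$ along $\alpha$ by Lemma~\ref{lem:net}(iii). Together with \eqref{eq:krivine} and \eqref{eq:real}, this gives
\[
 N(q_n)\le2K_G\sum_j\|C_j\|\,N((\psi_j-z_j)q_n).
\]
For large $n$ this contradicts \eqref{eq:approx}.

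We have found a point $\psi\in\sleft(T_1,\dots,T_k)\cap[0,\infty)^k$ with $\psi_jr_j\ge|\lambda_j|^2$. Now let $r_j\downarrow\spr(T_j)$ and use the compactness of the left essential spectrum.
\end{proof}

\subsection{Positive characters in the essential spectrum}

Let $S$ be commutative. A \emph{character} is a monoid homomorphism $\chi\colon S\to(\C,\cdot)$, and $\one_S$ denotes the trivial one. We call $\chi$ an \emph{essential approximate eigenvalue} of a representation $T$ if, for every finite non-empty $A\subseteq S$, the tuple $(\chi(s))_{s\in A}$ is an essential approximate eigenvalue of $(T_s)_{s\in A}$.

\begin{corollary}\label{cor:joint}
Let $S$ be commutative, and let $T$ be a positive, possibly unbounded, representation of $S$ with an essential approximate eigenvalue $\chi$. There is a character $\psi\colon S\to[0,\infty)$ such that the elements $\psi(s)-T_s$ generate a proper left ideal of the Calkin algebra and
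\[
 |\chi(s)|^2\le\psi(s)\,\spr(T_s)\qquad\text{for all }s\in S .
\]
\end{corollary}

\begin{proof}
For finite non-empty $A\subseteq S$, consider those $\psi\in\prod_{s\in S}[0,\spr(T_s)]$ that satisfy the inequality on $A$ and whose restriction to $A$ lies in $\sleft((T_s)_{s\in A})$. They form a compact set, which is non-empty by Theorem~\ref{thm:dom} and decreases as $A$ grows. Take $\psi$ in the intersection of these sets. The left ideal $J$ generated by the $\psi(s)-T_s$ is proper. It contains $\psi(st)-T_{st}$ as well as
\[
 \psi(s)\psi(t)-T_{st}=\psi(t)(\psi(s)-T_s)+T_s(\psi(t)-T_t),
\]
so $\psi(st)=\psi(s)\psi(t)$. Likewise $\psi(e)=1$.
\end{proof}

If all $\spr(T_s)\le1$ and $|\chi|=1$, then necessarily $\psi=\one_S$. For $S=\N$, Example~\ref{exa:sharp}(i) shows that the estimate is optimal.

\section{Niiro--Sawashima theorems for representations}\label{sec:rep}

We keep the terminology of \cite{GHK24}, whose definitions make sense for any monoid. A representation $T$ is \emph{quasi-compact} if $\|T_s\|_\ess<1$ for some $s$, or equivalently if $\ress(T_s)<1$ for some $s$. A bounded representation is \emph{uniformly mean ergodic} if the norm closure of $\{T_\mu:\mu\in\Prob(S)\}$ contains an operator $P$ with $T_sP=PT_s=P$ for all $s$. Such a $P$ is a projection onto $\fix(T)$.

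We call $T$ \emph{spectrally contractive} if $\spr(T_\mu)\le1$ for all $\mu\in\Prob(S)$. Every bounded representation has this property. For commutative $S$ it just means that $\spr(T_s)\le1$ for all $s$. If $T$ is spectrally contractive, then
\begin{equation}\label{eq:lazy}
 1\notin\sess(T_\mu)\quad\Longrightarrow\quad\ress\big(T_{(\delta_e+\mu)/2}\big)<1
\end{equation}
by the spectral mapping theorem.

\subsection{Weights}

The following notion turns questions on positive representations into questions on $S$ alone.

\begin{definition}
A \emph{weight} for $S$ is a function $\omega\colon\Prob(S)\to(0,\infty)$ with
\[
 \omega(\mu\nu)\le\omega(\mu)\,\omega(\nu)\quad\text{and}\quad\omega(\mu)\ge\|\mu\|_\infty\qquad(\mu,\nu\in\Prob(S)).
\]
We put $\spr_\omega(\mu)=\lim_n\omega(\mu^n)^{1/n}$. The weight is \emph{decaying} if $\spr_\omega\le1$ on $\Prob(S)$ and $\spr_\omega(\mu)<1$ for some $\mu$.
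\end{definition}

\begin{proposition}\label{prop:weights}
Weights and positive representations are related as follows.
\begin{enumerate}[\upshape(i)]
\item If a positive representation $T$ is not quasi-compact, then
\[
 \omega(\mu)=\big(\|T_\mu\|_\ess\,\|T_\mu\|\big)^{1/2}
\]
is a weight. It is decaying if $T$ is spectrally contractive and $1\notin\sess(T_\mu)$ for some $\mu$.
\item For every weight $\omega$ there is a positive representation $T$ on a Banach lattice which is not quasi-compact and satisfies $\|T_\mu\|\le\omega(\mu)$ for all $\mu\in\Prob(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Clearly $\omega$ is submultiplicative. For each $s$ we have $\ress(T_s)\ge1$, and $T_\mu$ dominates $\mu(s)T_s$. So \eqref{eq:main} gives
\[
 \mu(s)^2\le\mu(s)^2\,\ress(T_s)^2\le\ress(T_\mu)\,\spr(T_\mu)\le\omega(\mu)^2 .
\]
The second assertion follows from $\spr_\omega(\mu)^2=\ress(T_\mu)\,\spr(T_\mu)$ and \eqref{eq:lazy}.

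(ii): For a finitely supported function $f$ on $S$ let
\[
 \|f\|_\omega=\inf\Big\{\sum_ic_i\,\omega(\nu_i)\ :\ |f|\le\sum_ic_i\nu_i,\ c_i\ge0,\ \nu_i\in\Prob(S)\Big\},
\]
where the sums are finite. This is a lattice norm, and $\|f\|_\omega\ge\|f\|_\infty$. If $|f|\le\sum_ic_i\nu_i$, then $|\mu*f|\le\sum_ic_i\,\mu\nu_i$. Hence $\|\mu*f\|_\omega\le\omega(\mu)\|f\|_\omega$. So left convolution extends to a positive representation $T^0$ on the completion $E_0$, with $\|T^0_\mu\|\le\omega(\mu)$. Since $\|(T^0_s)^n\delta_e\|_\omega=\|\delta_{s^n}\|_\omega\ge1$, we have $\spr(T^0_s)\ge1$.

Let $T$ be the diagonal action of $T^0$ on $\ell^1(\N;E_0)$. Then $\|T_\mu\|=\|T^0_\mu\|$. The operator $T_s^0$ has an approximate eigenvalue $\lambda$ with $|\lambda|\ge1$. Placing approximate eigenvectors in all coordinates and using (F1), we see that $\lambda\in\sess(T_s)$. Thus $\ress(T_s)\ge1$ for every $s$.
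\end{proof}

We say that $S$ has \emph{locally subexponential growth} if $|A^n|^{1/n}\to1$ for every finite non-empty $A\subseteq S$. Commutative monoids and finite monoids are examples. For groups we use Kesten's theorem \cite{Kes59}: if $\nu\in\Prob(S)$ is symmetric, then the norm of convolution by $\nu$ on $\ell^2(S)$ equals $\lim_n\nu^{2n}(e)^{1/2n}$, and this number is $1$ if and only if the support of $\nu$ generates an amenable subgroup.

\begin{proposition}\label{prop:classes}
Monoids of locally subexponential growth and amenable groups have no decaying weight. Every non-amenable group has a bounded decaying weight.
\end{proposition}

\begin{proof}
Let $\omega$ be a weight with $\spr_\omega\le1$, and let $\mu\in\Prob(S)$ have support $A$. In the first case, $\omega(\mu^n)\ge\|\mu^n\|_\infty\ge1/|A^n|$ shows that $\spr_\omega(\mu)=1$.

If $S$ is an amenable group, put $\check\mu(s)=\mu(s^{-1})$. The measure $\mu^n\check\mu^n$ is symmetric, so Kesten's theorem yields
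\[
 1\le\spr_\omega(\mu^n\check\mu^n)\le\omega(\mu^n)\,\omega(\check\mu^n)\qquad\text{for every }n .
\]
Hence $\spr_\omega(\mu)\,\spr_\omega(\check\mu)\ge1$, and again $\spr_\omega(\mu)=1$.

For any group, the norm of convolution on $\ell^2(S)$ is a weight bounded by $1$. A non-amenable group has a non-amenable finitely generated subgroup, so this weight is then decaying by Kesten's theorem.
\end{proof}

\subsection{Bounded representations}

For bounded weights the condition can be made explicit.

\begin{definition}
For $\mu\in\Prob(S)$ let
\[
 \kappa(\mu)=\sup\big\{\|t_0\,\mu\,t_1\,\mu\cdots\mu\,t_n\|_\infty^{1/n}\ :\ n\ge1,\ t_0,\dots,t_n\in S\big\},
\]
where the product contains $n$ factors $\mu$. We call $S$ a \emph{Kesten monoid} if $\kappa(\mu)=1$ for all $\mu\in\Prob(S)$.
\end{definition}

This is the property of random products stated in the introduction.

\begin{theorem}\label{thm:bounded}
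The following assertions on a monoid $S$ are equivalent.
\begin{enumerate}[\upshape(a)]
\item $S$ is a Kesten monoid.
\item $S$ has no bounded decaying weight.
\item Every bounded positive representation $T$ of $S$ on a Banach lattice with $1\notin\sess(T_\mu)$ for some $\mu\in\Prob(S)$ is quasi-compact.
\item Every bounded positive representation $T$ of $S$ on a Banach lattice which is uniformly mean ergodic with $\dim\fix(T)<\infty$ is quasi-compact.
\end{enumerate}
They hold if $S$ has locally subexponential growth. A group satisfies them if and only if it is amenable.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): Let $\omega$ be a decaying weight with $M=\sup\omega<\infty$, and note that $M\ge1$. Taking a high power of a suitable measure, we find $\mu$ with $M^2\omega(\mu)<1$. For $n\ge1$,
\[
 \|t_0\,\mu\,t_1\cdots\mu\,t_n\|_\infty\le M^{n+1}\omega(\mu)^n\le\big(M^2\omega(\mu)\big)^n .
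\]
Hence $\kappa(\mu)<1$.

\imp{b}{a} Suppose that $\kappa=\kappa(\mu)<1$, and define
\[
 \omega(\nu)=\inf\{\kappa^n:\ \nu=\nu_0\,\mu\,\nu_1\cdots\mu\,\nu_n,\ n\ge0,\ \nu_0,\dots,\nu_n\in\Prob(S)\}.
\]
Such a product is a convex combination of products $t_0\mu t_1\cdots\mu t_n$ with $t_i\in S$. Therefore $\|\nu\|_\infty\le\omega(\nu)\le1$. Concatenating factorizations shows that $\omega$ is submultiplicative. As $\omega(\mu)\le\kappa<1$, it is a bounded decaying weight.

\imp{b}{c} Otherwise the weight in Proposition~\ref{prop:weights}(i) would be bounded and decaying.

\imp{c}{d} The mean ergodic projection $P$ has finite rank, and $\|T_\mu-P\|<1$ for some $\mu$. Thus $\ress(T_\mu)<1$, and (c) applies.

\imp{d}{b} Given a bounded decaying weight, take $T$ from Proposition~\ref{prop:weights}(ii). It is bounded, and $\|T_{\mu^n}\|\to0$ for some $\mu$. So it is uniformly mean ergodic with $P=0$ and $\fix(T)=\{0\}$, but it is not quasi-compact.

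\smallskip
The last two assertions follow from Proposition~\ref{prop:classes}.
\end{proof}

Recall that $S$ is \emph{amenable} if there is a net $(\nu_j)$ in $\Prob(S)$ with $\|s\nu_j-\nu_j\|_1\to0$ and $\|\nu_js-\nu_j\|_1\to0$ for all $s$; commutative monoids are amenable \cite{Day57}. For amenable Kesten monoids, all three equivalent conditions of \cite[Theorem~3.19]{GHK24} carry over. We say that $\one_S$ is a \emph{Riesz point} of a bounded representation $T$ if there is a finite-rank projection $P$ onto $\fix(T)$ that commutes with $T$, such that no net of unit vectors $x_i\in\ker P$ satisfies $x_i-T_sx_i\to0$ for all $s$. For commutative $S$ this agrees with the notion in \cite{GHK24}.

\begin{corollary}
Let $S$ be an amenable Kesten monoid. For a bounded positive representation $T$ of $S$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $T$ is quasi-compact.
\item $T$ is uniformly mean ergodic and $\dim\fix(T)<\infty$.
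\item $\one_S$ is a Riesz point of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $M=\sup_s\|T_s\|$ and $C_j=T_{\nu_j}$. Then $T_sC_j-C_j\to0$ and $C_jT_s-C_j\to0$ in norm for all $s$.

\imp{a}{b} Let $\ress(T_s)<1$ and $\varepsilon>0$. By spectral decomposition there are $n$ and a finite-rank operator $F$ with $\|T_s^n-F\|\le\varepsilon$. Since $C_j-T_s^nC_jT_s^n\to0$, we get
\[
 \limsup_j\|C_j-FC_jF\|\le M\varepsilon(2M+\varepsilon).
\]
The operators $FC_jF$ form a bounded subset of a finite-dimensional space. As $\varepsilon$ is arbitrary, every universal subnet of $(C_j)$ is a Cauchy net. Its limit $P$ satisfies $T_tP=PT_t=P$ for all $t$. Finally, $\fix(T)\subseteq\ker(I-T_s)$ is finite-dimensional.

\imp{b}{c} Let $P$ be the mean ergodic projection and choose $\mu$ with $\|T_\mu-P\|<1$. Then $T_\mu$ has norm less than $1$ on $\ker P$, which excludes almost fixed unit vectors there.

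\imp{c}{a} There are $s_1,\dots,s_k\in S$ and $c>0$ with $\|x\|\le c\sum_i\|x-T_{s_i}x\|$ for all $x\in\ker P$. Applying this to $C_jx$ shows that $\|C_j|_{\ker P}\|\to0$. Hence $\ress(C_j)<1$ for some $j$, and Theorem~\ref{thm:bounded}(c) applies.
\end{proof}

Finite monoids are Kesten monoids, but they need not be amenable. For instance, if $S=\{e,a,b\}$ with $xy=x$ for $x,y\in\{a,b\}$, then $a\nu=\delta_a$ and $b\nu=\delta_b$ for every $\nu$. Amenability is not sufficient either.

\begin{example}
Consider the lamplighter group of all pairs $(B,n)$ with $B\subseteq\Z$ finite and $n\in\Z$, where
\[
 (B,n)(C,m)=(B\mathbin{\triangle}(n+C),\,n+m).
\]
This group is solvable, so it has an asymptotically invariant net $(\nu_j)$. Let $S$ be the cancellative submonoid given by $n\ge0$. If $\tau_j=(\emptyset,n_j)$ with $n_j$ large enough, then $\nu_j\tau_j\nu_j$ is supported in $S$. These measures are asymptotically invariant from both sides, so $S$ is amenable.

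Let $X_1,X_2,\dots$ be independent with the uniform law $\mu$ on $\{(\emptyset,1),(\{0\},1)\}$. In a product $t_0X_1t_1\cdots X_nt_n$ with $t_i\in S$, the factor $X_i$ decides whether one particular lamp is switched. The position of this lamp is deterministic and strictly increasing in $i$. So the $2^n$ outcomes are distinct, and $\kappa(\mu)=1/2$. By Theorem~\ref{thm:bounded}, the Niiro--Sawashima theorem fails for $S$, although it holds for the ambient group.
\end{example}

\subsection{Unbounded representations}

\begin{theorem}\label{thm:unbounded}
The following assertions on a monoid $S$ are equivalent.
\begin{enumerate}[\upshape(a)]
\item $S$ has no decaying weight.
\item Every spectrally contractive positive representation $T$ of $S$ on a Banach lattice with $1\notin\sess(T_\mu)$ for some $\mu\in\Prob(S)$ is quasi-compact.
\end{enumerate}
They hold if $S$ has locally subexponential growth. A group satisfies them if and only if it is amenable, and then the Banach lattices in {\upshape(b)} are finite-dimensional.
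\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): This follows from Proposition~\ref{prop:weights}(i).

\imp{b}{a} For a decaying weight $\omega$, the representation in Proposition~\ref{prop:weights}(ii) satisfies $\spr(T_\mu)\le\spr_\omega(\mu)$ for all $\mu$. So it violates (b).

\smallskip
The assertions on the two classes follow from Proposition~\ref{prop:classes}. If $S$ is a group, $T$ is spectrally contractive and $\ress(T_s)<1$, then $\|I\|_\ess\le\|T_s^n\|_\ess\|T_{s^{-1}}^n\|\to0$. Hence the identity is compact.
\end{proof}

For Koopman representations, the last assertion is the known absence of a spectral gap for actions of amenable groups on non-atomic probability spaces; compare \cite{Sch81}. For commutative monoids the hypothesis can be expressed through the trivial character.

\begin{corollary}\label{cor:comm}
Let $S$ be commutative, and let $T$ be a positive representation of $S$ on a Banach lattice $E$ with $\spr(T_s)\le1$ for all $s$. The following are equivalent.
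\begin{enumerate}[\upshape(a)]
\item $T$ is quasi-compact.
\item $1\notin\sess(T_\mu)$ for some $\mu\in\Prob(S)$.
\item $\one_S$ is not an essential approximate eigenvalue of $T$.
\end{enumerate}
\end{corollary}

Condition (c) holds whenever $E$ splits into a finite-dimensional invariant subspace and a closed invariant subspace without almost fixed unit vectors. It thus covers Riesz points of any order, as the theorem of Lotz and Schaefer does for $S=\N$.

\begin{proof}
(a)$\Rightarrow$(c): If $\ress(T_s)<1$, then $I-T_s$ is Fredholm.

\imp{c}{b} Let $\widetilde E$ be the quotient of $\ell^\infty(\N;E)$ by the sequences with relatively compact range. An operator $L$ is upper semi-Fredholm if and only if the induced operator $\widetilde L$ between such quotients is injective, and this holds if and only if $\widetilde L$ is bounded below \cite{BHW77}, \cite[Section~17]{Mul07}.

Choose $s_1,\dots,s_k$ such that $Lx=(x-T_{s_j}x)_j$ is upper semi-Fredholm, and let $\mu=\frac1k\sum_j\delta_{s_j}$. Suppose that $1\in\sess(T_\mu)$. Since $\spr(T_\mu)\le1$, (F2) shows that $\ker(I-\widetilde T_\mu)\ne\{0\}$. This kernel is invariant under the operators $\widetilde T_{s_j}$, so by (F3) they have a joint approximate eigenvalue $\zeta$ on it. We have $|\zeta_j|\le1$ and $\frac1k\sum_j\zeta_j=1$, whence all $\zeta_j=1$. So $\widetilde L$ is not bounded below, a contradiction.

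\imp{b}{a} Apply Theorem~\ref{thm:unbounded}.
\end{proof}

The classes of monoids in Theorems~\ref{thm:bounded} and~\ref{thm:unbounded} are different.

\begin{example}
Let $S$ consist of the pairs $(B,n)$ with $B\subseteq\N$ finite and $n\in\N$, where
\[
 (B,n)(C,m)=(B\cup(n+C),\,n+m).
\]
Given $\mu\in\Prob(S)$, choose $L$ such that $n\le L$ and $B\subseteq\{0,\dots,L\}$ for all $(B,n)$ in its support. Put $t=(\{0,\dots,L\},0)$. With $k$ factors $\mu$, the measure $t\mu t\cdots\mu t$ is supported on the elements $(\{0,\dots,N+L\},N)$ with $0\le N\le kL$. Its maximum is thus at least $1/(kL+1)$, and $S$ is a Kesten monoid.

Now define $T_s\delta_r=\delta_{sr}$ on $\ell^2(S)$. The fibres of left multiplication by $(B,n)$ have at most $2^{|B\cap[n,\infty)|}$ elements. On the submonoid generated by the support of $\mu$ we have $B\subseteq\{0,\dots,n+L\}$, so this number is at most $2^{L+1}$. Hence $T$ is a positive representation that is bounded on every finitely generated submonoid. In particular, it is spectrally contractive.

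The operators $T_{(\emptyset,1)}$ and $T_{(\{0\},1)}$ are isometries with orthogonal ranges, so their mean has norm $2^{-1/2}$. On the other hand, every $T_s$ maps the orthonormal sequence $(\delta_{(\emptyset,m)})_m$ to an orthonormal sequence. Thus $\|T_s\|_\ess\ge1$ for all $s$, and assertion (b) of Theorem~\ref{thm:unbounded} fails.
\end{example}

\begin{remark}
As explained in \cite[Remark~3.20]{GHK24}, the generator of a $C_0$-semigroup needs a separate treatment, since its poles need not give poles of the representation. Corollary~\ref{cor:single} also yields a quantitative statement in that setting. Let $A$ generate a positive $C_0$-semigroup and have spectral bound $s>-\infty$. Let $\sess(A)$ be the closed set of those $\lambda$ for which $\lambda-A\colon D(A)\to E$ is not Fredholm. We claim that
\[
 \lambda\in\sess(A)\quad\Longrightarrow\quad\sess(A)\cap[\,2\operatorname{Re}\lambda-s,\ s\,]\ne\emptyset .
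\]
In particular, if $s\notin\sess(A)$, then $\sess(A)$ keeps a positive distance from the whole line $s+\mathrm i\R$.

To see this, write $\lambda=b+\mathrm i\beta$ and let $t$ exceed the growth bound. By the Laplace transform formula, $T=(t-A)^{-1}$ dominates $R=(t+\mathrm i\beta-A)^{-1}$. For $z$ in the resolvent set and $w\ne0$, we have $w\in\sess((z-A)^{-1})$ if and only if $z-1/w\in\sess(A)$. Hence $\ress(R)\ge(t-b)^{-1}$, while $\spr(T)\le(t-s)^{-1}$. Corollary~\ref{cor:single} now provides a real number $a_t\in\sess(A)$ with
\[
 s\ge a_t\ge t-\frac{(t-b)^2}{t-s}=2b-s-\frac{(s-b)^2}{t-s}.
\]
The claim follows as $t\to\infty$.
\end{remark}

\end{document}
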